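\documentclass[12pt,technote,onecolumn]{IEEEtran}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\V}{V_{n}^{(p)}}
\newcommand{\Fp}{\mathbb{F}_{p}}
\newcommand{\zp}{\zeta_{p}}

\begin{document}

\title{The depth of bent partitions from eight Walsh values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A bent partition divides $\V$, a vector space of even dimension $n$ over the prime field $\Fp$, into $K$ sets so that every balanced assignment of values to the sets gives a bent function. Wang, Wei and Fu proved that the depth $K$ is a power of $p$ when all these functions are weakly regular with the same sign. Wu removed that hypothesis by averaging derivative counts over all balanced assignments. We give a simpler proof, which works directly from the definition and uses at most eight Walsh values, all taken at one point. It rests on the fact that a parallelogram inscribed in a circle is a rectangle. The proof applies to every bent partition and gives at once the sharper conclusion $K\mid p^{n/2}$. It also determines the character sums of the sets when $K\geq 4$.
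\end{abstract}

\begin{IEEEkeywords}
Bent partitions; depth; Walsh transform; character sums; weakly regular bent functions
\end{IEEEkeywords}

\section{Introduction}
Throughout, $\V$ is a vector space of even dimension $n\geq 2$ over the prime field $\Fp$. Bent partitions of $\V$ were defined by Anbar and Meidl \cite{AM} to capture the way in which spreads produce bent functions. The number $K$ of sets is called the depth, and they asked the following question:
\begin{itemize}
  \item Must the depth of a bent partition of $\V$ be a power of $p$?
\end{itemize}
Wang, Wei and Fu \cite[Theorem 3]{WWF} answered yes for the class $\mathcal{WBP}$, in which the generated functions are weakly regular with a common sign. This class contains all bent partitions with $p=2$. For odd $p$, their proof first characterizes the members of depth $p$ and then goes through a long case analysis. Wu \cite{Wu} answered yes for all bent partitions, with the simplest previous proof that we know. It has two steps. First, Fourier inversion and the minimal polynomial of a $p$-th root of unity give the standard fact that the derivatives of a bent function are balanced. Second, the number of zeros of a derivative is averaged over all generated functions, which gives $K\mid p^{n}$. To reach $K\mid p^{n/2}$, Wu then invokes the theorem of Anbar and Meidl on the sizes of the sets \cite[Theorem 3]{AM}.

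In this paper, we prove $K\mid p^{n/2}$ for every bent partition without derivatives, without averaging, and without the theorem on sizes. Exchanging the values of a generated function on two disjoint pairs of sets moves a Walsh value around a parallelogram. Bentness puts the four vertices on a circle, so the parallelogram is a rectangle. Two such rectangles force a character to have the same sum $z$ on all the sets but one. For a nontrivial character it follows that $K|z|=p^{n/2}$, which gives the theorem. No result about bent functions is used.

Parts of this plan come from earlier work. The pattern ``all sums but one are equal'' and the final appeal to integrality occur in the proof of \cite[Theorem 3]{WWF}, for $p=2$ and for partitions in $\mathcal{WBP}$ whose sets are closed under negation. For the trivial character, the pattern is contained in \cite[Theorem 3]{AM}. Wang, Wei, Fu, Li and Li established it for weakly regular bent partitions in the proof of \cite[Theorem 1]{WRBP}, relying on the results of \cite{WWF}. Exchanges of one or two pairs of sets are used in \cite{WWF,Plateaued,WRBP}, in combination with the explicit form of the Walsh values or value distributions. The new step here is the rectangle argument, which needs only the absolute value of the Walsh transform.

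Section II fixes the definitions, and Section III contains the whole proof. Section IV draws some further consequences, on which the proof does not depend. Section V concludes the paper.

\section{Preliminaries}
We use the following notation.
\begin{itemize}
  \item $\zp=e^{2\pi\sqrt{-1}/p}$.
  \item $\langle\,,\rangle_{n}$ is a fixed non-degenerate inner product on $\V$.
  \item $\chi_{a}(A)=\sum_{x\in A}\zp^{\langle a,x\rangle_{n}}$ for $a\in\V$ and $A\subseteq\V$. Thus $\chi_{a}(A)\in\mathbb{Z}[\zp]$, and $\chi_{a}(\V)=0$ for $a\neq 0$.
  \item $\delta_{b}(x)$ equals $1$ if $x=b$ and $0$ otherwise.
\end{itemize}

\subsection{Bent functions}
A function $f:\V\rightarrow\Fp$ is \emph{bent} if its \emph{Walsh values}
\begin{equation*}
W_{f}(a)=\sum_{x\in\V}\zp^{f(x)-\langle a,x\rangle_{n}},\quad a\in\V,
\end{equation*}
all have absolute value $p^{n/2}$. It is \emph{weakly regular with sign} $\varepsilon\in\{\pm1\}$ if $W_{f}(a)=\varepsilon p^{n/2}\zp^{f^{*}(a)}$ for all $a$ and some $f^{*}:\V\rightarrow\Fp$, called the \emph{dual} of $f$. The case $\varepsilon=1$ is called \emph{regular}. For $p=2$ one always takes $\varepsilon=1$.

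\subsection{Bent partitions}
Consider a partition $\Gamma=\{A_{1},\dots,A_{K}\}$ of $\V$ with $p\mid K$. A map $B:\{1,\dots,K\}\rightarrow\Fp$ is \emph{balanced} if it takes each value $K/p$ times. For such a map, the function $f_{B}$ with value $B(i)$ on $A_{i}$ is said to be \emph{generated} by $\Gamma$. If all generated functions are bent, then $\Gamma$ is a \emph{bent partition of depth $K$}. If they are all weakly regular with the same sign, then $\Gamma$ belongs to the \emph{class $\mathcal{WBP}$}.

Splitting the Walsh sum along $\Gamma$, we have for every balanced $B$
\begin{equation}\label{walsh}
W_{f_{B}}(a)=\sum_{i=1}^{K}\zp^{B(i)}\chi_{-a}(A_{i}),
\qquad\text{where}\qquad
\sum_{i=1}^{K}\zp^{B(i)}=0.
\end{equation}

\section{The depth of bent partitions}
We begin with the rectangle argument.

\begin{theorem}\label{equal}
Let $\Gamma=\{A_{1},\dots,A_{K}\}$ be a bent partition of $\V$ with $K\geq 4$, and let $a\in\V$. Then $K-1$ of the numbers $z_{i}=\chi_{-a}(A_{i})$ are equal.
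\end{theorem}

\begin{proof}
Number the sets so that equal $z_{i}$ are consecutive, and put
\begin{equation*}
u=z_{1}-z_{K-1},\qquad v=z_{2}-z_{K}.
\end{equation*}
By the numbering, it suffices to show that $u=0$ or $v=0$.

For $t\in\{2,3\}$, take a generated function $f$ with the values $0,1,t,t+1$ on $A_{1},A_{K-1},A_{2},A_{K}$, respectively. (It exists: these values are distinct in $\Fp$ if $p\geq5$, and otherwise each occurs at most $2\leq K/p$ times.) By Eq.~\eqref{walsh}, exchanging the first two values adds $\alpha=(\zp-1)u$ to $W=W_{f}(a)$, and exchanging the last two adds $\beta=(\zp-1)\zp^{t}v$. After either exchange, or both, the function is still generated by $\Gamma$, hence bent. Therefore
\begin{equation*}
0=|W+\alpha+\beta|^{2}-|W+\alpha|^{2}-|W+\beta|^{2}+|W|^{2}
=2\operatorname{Re}(\alpha\overline{\beta})
=2|\zp-1|^{2}\operatorname{Re}(\zp^{-t}u\overline{v}).
\end{equation*}
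Suppose $uv\neq0$. Then $\zp^{-2}u\overline{v}$ and $\zp^{-3}u\overline{v}$ are nonzero and purely imaginary, so their quotient $\zp$ is real. But both numbers lie in $\mathbb{Z}[\zp]$, so they are real too, a contradiction.
\end{proof}

The depth can now be read off from any one of the Walsh values used above.

\begin{theorem}\label{depth}
The depth $K$ of any bent partition of $\V$ divides $p^{n/2}$. In particular, it is a power of $p$ for every bent partition in the class $\mathcal{WBP}$, and a power of $2$ for every bent partition of $V_{n}^{(2)}$.
\end{theorem}

\begin{proof}
If $K\leq3$, then $K=p$ because $p\mid K$. Let $K\geq4$ and fix $a\neq0$. By Theorem~\ref{equal}, there are an index $g$ and a number $z\in\mathbb{Z}[\zp]$ such that $z_{i}=z$ for all $i\neq g$. Since $\sum_{i}z_{i}=0$, we have $z_{g}-z=-Kz$. For any balanced $B$, Eq.~\eqref{walsh} gives
\begin{equation*}
W_{f_{B}}(a)=\sum_{i=1}^{K}\zp^{B(i)}(z_{i}-z)=-Kz\,\zp^{B(g)}.
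\end{equation*}
Taking absolute values, we get $p^{n}/K^{2}=z\overline{z}$. This number is both rational and an algebraic integer, so it is an integer. Hence $K\mid p^{n/2}$.
\end{proof}

\begin{remark}
Whatever $p$, $n$ and $K$ are, the proof uses at most eight generated functions, four for each $t$, and uses the condition $|W_{f}(a)|=p^{n/2}$ at a single point $a$. In the class $\mathcal{WBP}$, the four functions with $t=2$ are enough. Indeed, the Walsh values are then vertices of one regular $p$-gon, and the chords $[W,W+\alpha+\beta]$ and $[W+\alpha,W+\beta]$ have the same midpoint. Two different chords of a circle with the same midpoint are both diameters, while the vertices of a regular $p$-gon span at most one diameter. So the chords coincide, and $\alpha=0$ or $\beta=0$.
\end{remark}

\begin{remark}
The conclusion $K^{2}\mid p^{n}$ for $K\geq4$ did not use the parity of $n$. Thus the proof also shows that $K$ is a power of $p$ if odd $n$ is allowed, as in \cite{Wu}.
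\end{remark}

\section{Character sums of bent partitions}
Theorem~\ref{equal} also yields a characterization of bent partitions. In the weakly regular case, Eq.~\eqref{sums} below was obtained in the proof of \cite[Theorem 1]{WRBP}. Here no regularity is assumed.

\begin{theorem}\label{structure}
Let $\Gamma=\{A_{1},\dots,A_{K}\}$ be a partition of $\V$ with $p\mid K$ and $K\geq4$. Then $\Gamma$ is a bent partition if and only if, for each $a\in\V$, there are an index $G(a)$ and a complex number $w(a)$ of absolute value $p^{n/2}$ such that
\begin{equation}\label{sums}
\chi_{-a}(A_{i})=\frac{p^{n}\delta_{0}(a)-w(a)}{K}+w(a)\,\delta_{G(a)}(i),\quad 1\leq i\leq K.
\end{equation}
In that case, every generated function satisfies
\begin{equation}\label{values}
W_{f_{B}}(a)=w(a)\,\zp^{B(G(a))},\quad a\in\V.
\end{equation}
\end{theorem}

\begin{proof}
By Eq.~\eqref{walsh}, Eq.~\eqref{sums} implies Eq.~\eqref{values} for any complex number $w(a)$.

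$\Leftarrow$: By Eq.~\eqref{values}, every generated function is bent.

$\Rightarrow$: By Theorem~\ref{equal}, we can write $\chi_{-a}(A_{i})=z+w(a)\delta_{G(a)}(i)$ with $z$ independent of $i$. Summing over $i$ gives $Kz+w(a)=p^{n}\delta_{0}(a)$, which proves Eq.~\eqref{sums}. Then Eq.~\eqref{values} gives $|w(a)|=p^{n/2}$.
\end{proof}

At $a=0$, the number $w(0)$ is the difference of the sizes of two sets, so $w(0)=\pm p^{n/2}$. Hence all the sets but one have size $(p^{n}\mp p^{n/2})/K$, which recovers the sizes found in \cite[Theorem 3]{AM} for $K\geq 4$.

For part (ii) of the next corollary, we use a result of Kumar, Scholtz and Welch \cite{KSW}: if $p$ is odd and $n$ is even, then every Walsh value of a bent function on $\V$ has the form $\pm p^{n/2}\zp^{j}$ with $j\in\Fp$.

\begin{corollary}\label{regular}
A bent partition $\Gamma$ of $\V$ of depth $K\geq4$ belongs to the class $\mathcal{WBP}$ in each of the following cases.

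$\mathrm{(i)}$ At least one generated function is weakly regular.

$\mathrm{(ii)}$ $K=p^{n/2}$.
\end{corollary}

\begin{proof}
By Eq.~\eqref{values}, it suffices to find a constant $\varepsilon\in\{\pm1\}$ and a function $h:\V\rightarrow\Fp$ with $w(a)=\varepsilon p^{n/2}\zp^{h(a)}$ for all $a$.

$\mathrm{(i)}$ If $f_{B}$ is weakly regular with sign $\varepsilon$, then Eq.~\eqref{values} gives this with $h=f_{B}^{*}-B\circ G$.

$\mathrm{(ii)}$ By (i), we may assume that $p$ is odd. By Eq.~\eqref{values} and \cite{KSW}, we have $w(a)=\varepsilon(a)p^{n/2}\zp^{h(a)}$ with $\varepsilon(a)=\pm1$ and $h(a)\in\Fp$. Since $K=p^{n/2}$, Eq.~\eqref{sums} gives
\begin{equation*}
\chi_{-a}(A_{1})\equiv-\varepsilon(a)\zp^{h(a)}\pmod{p\,\mathbb{Z}[\zp]}.
\end{equation*}
Applying the ring homomorphism $\mathbb{Z}[\zp]\rightarrow\Fp$ with $\zp\mapsto1$, we obtain $|A_{1}|\equiv-\varepsilon(a)\pmod p$. As $p$ is odd, $\varepsilon(a)$ does not depend on $a$.
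\end{proof}

\begin{remark}
The proof of (i) shows that, in the class $\mathcal{WBP}$ with $K\geq4$, the duals are $f_{B}^{*}=B\circ G+h$ with $G$ and $h$ independent of $B$. Labeling the sets by a vector space and taking $B$ linear gives the necessary condition asked about in \cite[Remark 2]{WWF} and proved in \cite[Theorem 1]{WRBP}. It is also shown in \cite{WRBP} that, for odd $p$ and $n\geq4$, a bent partition of depth $p^{n/2}$ whose generated functions are weakly regular comes from a spread, up to translation. By (ii), the regularity hypothesis in that result is always satisfied.
\end{remark}

\section{Conclusion}
We showed that the depth of every bent partition of $\V$ divides $p^{n/2}$ by comparing at most eight Walsh values at one point. This reproves the depth theorem of Wang, Wei and Fu and its extension by Wu. For $K\geq4$, the same argument gave the character sums of the sets with no regularity hypothesis.

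We leave two questions open:
\begin{itemize}
  \item Is there a bent partition of depth $K\geq4$ outside the class $\mathcal{WBP}$? By Corollary~\ref{regular}, it would have $K<p^{n/2}$ and would generate no weakly regular function.
  \item How much of Theorem~\ref{equal} holds for the $s$-plateaued partitions of \cite{Plateaued}, where a vertex of the parallelogram may lie at the center of the circle?
\end{itemize}

\end{document}
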